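\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ae}{A^{(2)}_{2n}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Global Bases for Kirillov--Reshetikhin Modules\\ of Type $\Ae$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Kirillov--Reshetikhin module of type $\Ae$ has a crystal
base without sign ambiguity and a global base over $\Z[q^{\pm1/2}]$. These
modules are therefore good in the sense of Kashiwara. The global base spans a
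direct summand of a tensor power of the integral $q$-wedge module. At $q=1$ its
dual is a basis of a graded piece of the coordinate ring of a Grassmannian.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The homogeneous coordinate ring of the Grassmannian of $r$-planes in
$\Q^{2n+1}$ is generated by the Pl\"ucker coordinates. Its piece of degree $s$
is dual to the irreducible $\mathfrak{sl}_{2n+1}$-submodule of
$(\bigwedge^r\Q^{2n+1})^{\ot s}$ generated by the highest weight vector. By
evaluation, this is also a module over the twisted affine Lie algebra $\Ae$.

Jing, Misra and Okado \cite{JMO} quantized the case $s=1$. Their $q$-wedge
module is, up to a spectral parameter, a fundamental module of $U'_q(\Ae)$, and
they determined its crystal. Fusing $s$ copies of it gives the
Kirillov--Reshetikhin (KR) module $W^{r,s}$. One would like $W^{r,s}$ to carry
all the structure that an integrable highest weight module has.
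\begin{description}
\item[]Find a basis of $W^{r,s}$ which
\item[](1) is fixed by a bar involution,
\item[](2) spans an integral form stable under all divided powers,
\item[](3) becomes at $q=0$ a crystal base for all nodes of the affine diagram.
\end{description}
A module with such a basis and with a simple crystal is called \emph{good}
\cite{K2}. This is the hypothesis under which Kashiwara proves cyclicity of
tensor products and, for perfect crystals, constructs the global base of the
$q$-deformed Fock space. He showed that fundamental modules are good.

For general $s$, the existence of a crystal base was conjectured in
\cite{HKOTT}. Okado and Schilling \cite{OS} proved it for the nonexceptional
types, using a criterion of \cite{KMN}, and perfectness was established in
\cite{FOS}. The criterion produces a \emph{pseudobase}, which satisfies the
crystal axioms only up to signs; see \cite{JS} for a recent account. It gives
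no information about (1) or (2).

In this article we solve the problem for type $\Ae$, for all $n$, $r$ and $s$
(Theorem \ref{T:main}). Other affine types are not treated here. The proof has
two new steps. First we show that the vectors used in \cite{OS} pair to units
with products of functionals on the $q$-wedge module. This determines the
integral form. Then we remove the signs by passing from $q=0$ to $q=1$, where
they can be read off from Pl\"ucker coordinates on the edges of the weight
polytope. We also use Lusztig's theory of based modules \cite{L}, top
derivatives as in the string bases of Berenstein and Zelevinsky \cite{BZ}, and
the idea of moving crystal elements to extremal ones from \cite{AK}.

\section{Preliminaries}

We fix notation and list the known results that will be used.

\subsection{Dynkin datum}

Let $\mathfrak g=\Ae$ with $n\ge1$. We number the nodes as in \cite{OS}, which
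is opposite to \cite{JMO}. With $(\eps_i|\eps_j)=\delta_{ij}$,
\[
\alpha_0=\tfrac12\delta-\eps_1,\qquad
\alpha_i=\eps_i-\eps_{i+1}\ \ (1\le i<n),\qquad \alpha_n=2\eps_n .
\]
The nodes $C=\{1,\dots,n\}$ form a diagram of type $C_n$, and
$\{0,\dots,n-1\}$ one of type $B_n$. Weights of finite-dimensional modules are
taken modulo $\delta$ and written $\mu=\sum\mu_i\eps_i$. Thus
\[
\langle h_0,\mu\rangle=-2\mu_1,\qquad
\langle h_i,\mu\rangle=\mu_i-\mu_{i+1},\qquad \langle h_n,\mu\rangle=\mu_n .
\]
Put $\varpi_c=\eps_1+\dots+\eps_c$ and $\varpi_0=0$. Dominant weights of $C_n$
are identified with partitions. For $\nu\in\Z^n$ the affine Weyl group contains
the translation $\tau_\nu$, acting on roots by
$\beta\mapsto\beta-(\beta|\nu)\delta$.

\subsection{Quantized enveloping algebra}

We have $q_0=q^{1/2}$, $q_i=q$ for $0<i<n$, and $q_n=q^2$. Let $K=\Q(q_0)$ and
$\cA=\Z[q_0^{\pm1}]$, and let $A\subset K$ be the local ring at $q_0=0$. Write
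$U=U'_q(\mathfrak g)$, with coproduct
\[
\Delta(e_i)=e_i\ot t_i^{-1}+1\ot e_i,\qquad
\Delta(f_i)=f_i\ot1+t_i\ot f_i .
\]
Then
\begin{equation}\label{E:cop}
\Delta(e_i^{(m)})=\sum_{a+b=m}q_i^{-ab}\,e_i^{(a)}\ot e_i^{(b)}t_i^{-a}.
\end{equation}
Let $U_\cA$ be the divided power form, and $U_J$ the subalgebra attached to a
set $J$ of nodes. We denote by $V(\la)$ the irreducible $U_C$-module of highest
weight $\la$, by $(L(\la),B(\la))$ its crystal base, and by $V(\la)_\cA$ its
Weyl form, generated by the highest weight vector under divided powers.

A \emph{prepolarization} is a symmetric bilinear form for which distinct weight
spaces are orthogonal and $e_i$ is adjoint to $q_i^{-1}t_i^{-1}f_i$. We write
$\|y\|^2=(y,y)$. If $f_iy=0$, $\langle h_i,\wt y\rangle=-l$ and $0\le m\le l$,
then
\begin{equation}\label{E:norm}
\|e_i^{(m)}y\|^2=q_i^{m(l-m)}\qb lm_i\|y\|^2\in(1+q_0A)\|y\|^2 .
\end{equation}
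The same holds with $e_i$ and $f_i$ exchanged and the weight reversed.

\subsection{Representations and the fusion construction}

Fix $1\le r\le n$ and $s\ge1$. Let $V=W(\varpi_r)$ be Kashiwara's fundamental
module, with extremal vector $u_0$ of weight $\varpi_r$. It has a bar
involution and a global base. This base spans $V_\cA=U_\cA u_0$ and is almost
orthonormal for a prepolarization (\cite[\S5]{K2}, \cite[\S2.3]{OS}). The
extremal vectors $S_wu_0$ belong to the global base and lie in one-dimensional
weight spaces. Hence
\begin{equation}\label{E:ext}
S_wu_0\ \text{depends only on the weight}\ w\varpi_r .
\end{equation}

Let $V_z$ be $V$ with $e_n,f_n$ replaced by $ze_n,z^{-1}f_n$. Since $\alpha_n$
occurs once in $\delta$, this is the spectral parameter of \cite{K2}. The KR
module is
\[
W=W^{r,s}=Uu\subset V_{z_1}\ot\cdots\ot V_{z_s},\qquad
u=u_0^{\ot s},\quad z_k=q^{2k-s-1}.
\]
It is irreducible \cite[Theorem 9.2]{K2}. By \cite{H,HKOTT} (see
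\cite[\S4.2]{OS}),
\begin{equation}\label{E:dec}
W\simeq\bigoplus_{\la\subset(s^r)}V(\la)\qquad\text{as a $U_C$-module}.
\end{equation}
In particular its weights satisfy $|\mu_i|\le s$ and $\sum|\mu_i|\le rs$.

The module $W$ has a prepolarization with $\|u\|^2=1$. Its values on $U_\cA u$
have Laurent expansions in $\Z((q_0))$ \cite[Proposition 3.5]{OS}. We use the
criterion of \cite{KMN} in the following form
\cite[Propositions 2.1 and 3.7]{OS}.

\begin{proposition}\label{P:crit}
Suppose that for every $\la\subset(s^r)$ there is $u_\la\in U_\cA u$ of weight
$\la$ with
\[
\|u_\la\|^2\in1+q_0A,\qquad
\|e_ju_\la\|^2\in q_0\,q_j^{-2-2\langle h_j,\la\rangle}A\quad(j\in C).
\]
Then the form is positive definite, for the order of $K$ in which $q_0$ is
positive and infinitesimal. Moreover $L=\{y\mid\|y\|^2\in A\}$ is the lattice
of a crystal pseudobase $(L,\widetilde B)$, and $\widetilde B$ contains the
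classes of the $u_\la$.
\end{proposition}

Here $\widetilde B$ is the union of a basis of $L/q_0L$ and its negative, and
it satisfies the remaining axioms of a crystal base.

\section{Integral forms}

In this section we find generators of $W$ over $U_C$ that are adapted both to
the crystal lattice and to the integral form.

\subsection{Generating vectors}

For $1\le j\le r$ set
\[
X_j^{(m)}=e_{j-1}^{(m)}\cdots e_1^{(m)}e_0^{(m)},\qquad X_j=X_j^{(1)} .
\]
This operator lowers $\mu_j$ by $m$. Following \cite{OS}, for
$\la\subset(s^r)$ we put
\[
u_\la=X_1^{(m_1)}\cdots X_r^{(m_r)}u,\qquad m_j=s-\la_j .
\]

Let $F_j$ be the sum of the weight spaces of $W$ with
$\mu_1=\dots=\mu_{j-1}=s$, and $F'_j$ the sum of those with
$\mu_2=\dots=\mu_j=s$. For $y\in F_j$ with $\mu_j=s-l$ put
$\sigma y=f_1^{(l)}\cdots f_{j-1}^{(l)}y$. Each factor takes the top of a
string to its bottom, so $\sigma:F_j\to F'_j$ is a bijective isometry. The
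space $F'_j$ is stable under $e_0$ and $f_0$.

\begin{lemma}\label{L:face}
On $F_j$ we have $X_j^{(m)}=\sigma^{-1}e_0^{(m)}\sigma$.
\end{lemma}

\begin{proof}
Let $j\ge2$, and let $y$ be as above. Then $e_0^{(m)}\sigma y=f_1^{(l)}y'$,
where $y'=f_2^{(l)}\cdots f_{j-1}^{(l)}e_0^{(m)}y$. We have
$\langle h_1,\wt y'\rangle=l-m$, and $e_1^{m+1}y'=0$ by weight. The commutation
formula
\[
e_1^{(l+m)}f_1^{(l)}y'=\sum_{t=0}^l\qb lt_1f_1^{(l-t)}e_1^{(l+m-t)}y'
\]
therefore reduces to its last term $e_1^{(m)}y'$. Move $e_1^{(m)}$ past the
remaining $f$'s and repeat with the nodes $2,\dots,j-1$.
\end{proof}

Thus $X_j$ and $Y_j=\sigma^{-1}f_0\sigma$ give an action of
$U_{q_0}(\mathfrak{sl}_2)$ on $F_j$, to which \eqref{E:norm} applies. Estimates
of the following kind are the substance of \cite[\S4]{OS}. We give a short
proof of the form that we need.

\begin{lemma}\label{L:norm}
We have $\|u_\la\|^2\in1+q_0A$, and $\|f_ju_\la\|^2\in q_j^{-1}A$ for $j\in C$.
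\end{lemma}

\begin{proof}
Put $y_j=X_j^{(m_j)}\cdots X_r^{(m_r)}u$ and $y_{r+1}=u$. A vector with
$\mu_1=\dots=\mu_j=s$ is killed by $Y_j$, so $X_j^{(m_j)}$ multiplies its
square norm by an element of $1+q_0A$. This proves the first assertion.

If $j>r$, then $e_ju_\la=0$ and $\langle h_j,\la\rangle=0$, so $f_ju_\la=0$.
Let $j\le r$ and $x=f_jy_{j+1}\in F_j$. Since $e_jy_{j+1}=0$, we have
$\|x\|^2\in A$. The operator $f_j$ commutes with $e_0,\dots,e_{j-1}$, so it
suffices to estimate $X_j^{(m_j)}x$.

Write $x=\sum_aX_j^{(a)}x_a$ with $Y_jx_a=0$. Here $a\le1$ if $j<n$, and
$a\le2$ if $j=n$. The summands are orthogonal, and
$\qb{m+a}{a}_0\in q_0^{-ma}A$. Hence
\begin{equation}\label{E:est}
\|X_j^{(m_j)}x\|^2\in\sum_aq_0^{-2am_j}\|x_a\|^2A .
\end{equation}
In each case below $\|x_a\|^2\in A$ for $a>0$, and so also $\|x_0\|^2\in A$.

If $j=r<n$, then $x_1$ has weight $s\varpi_r+\eps_{r+1}$, so it is zero.

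If $j<r$, put $m=m_{j+1}$. For $m=0$ we have $x=0$. Otherwise
\[
[2s]_0\,x_1=Y_jx=f_0f_1\cdots f_j\,X_{j+1}^{(m)}y_{j+2}
=[2s-m+1]_0\,X_{j+1}^{(m-1)}y_{j+2}.
\]
So $\|x_1\|^2\in q_0^{2m-2}A$. As $m\ge m_j$, the right side of \eqref{E:est}
lies in $q_0^{-2}A=q_j^{-1}A$.

Finally let $j=r=n$. By \eqref{E:dec} the space of weight
$s\varpi_n-\eps_n$ is spanned by $X_nu$, so $x_1=0$. Also $x_2=cu$ for some
$c\in K$. To find $c$, note that \eqref{E:cop} gives
\begin{equation}\label{E:X}
X_j^{(m)}(w_1\ot\cdots\ot w_s)=\sum_{a_1+\dots+a_s=m}
q_0^{\sum_{k<l}a_k(2-a_l)}\,X_j^{(a_1)}w_1\ot\cdots\ot X_j^{(a_s)}w_s
\end{equation}
for any $j\le r$ and any $w_k\in V$ whose weights have first $j$ coordinates
equal to $1$. By \eqref{E:ext}, $X_n^{(2)}u_0=f_nu_0$. The operator $e_n$ kills
$u_0$ and $X_nu_0$. Therefore $e_nX_n^{(2)}u=(z_1+\dots+z_s)u$, and
\[
c\,\|X_n^{(2)}u\|^2=(f_nu,X_n^{(2)}u)=q^{2s-2}(z_1+\dots+z_s)\in q^{s-1}A .
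\]
Since $m_n\le s$, the right side of \eqref{E:est} lies in
$q^{-2}A=q_n^{-1}A$.
\end{proof}

Let $v_\la$ be the component of $u_\la$ in the summand $V(\la)$ of
\eqref{E:dec}.

\begin{proposition}\label{P:lattice}
The conclusion of Proposition \ref{P:crit} holds, and $u_\la\equiv v_\la$
modulo $q_0L$. With the $v_\la$ as highest weight vectors,
\[
L=\bigoplus_\la L(\la),\qquad \widetilde B=B\sqcup(-B),\quad\text{where }
B=\bigsqcup_\la B(\la).
\]
\end{proposition}

\begin{proof}
With $k=\langle h_j,\la\rangle$, Lemma \ref{L:norm} gives
\[
\|e_ju_\la\|^2=q_j^{-2k}\|f_ju_\la\|^2-q_j^{-k-1}[k]_j\|u_\la\|^2
\in q_j^{-2k-1}A .
\]
So Proposition \ref{P:crit} applies. Write $u_\la=\sum_af_j^{(a)}w_a$ with
$e_jw_a=0$. Then $f_ju_\la=\sum_a[a+1]_jf_j^{(a+1)}w_a$ is an orthogonal sum.
By positivity and Lemma \ref{L:norm}, $w_a\in q_0L$ for $a\ge1$. Thus the class
of $u_\la$ is killed by $\tilde e_j$ for all $j\in C$. The summands in
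\eqref{E:dec} are orthogonal, so $L$ is the sum of its intersections with them.
The assertions now follow from the uniqueness of the crystal lattice of
$V(\la)$.
\end{proof}

\subsection{The Weyl filtration}

Put $N=V_\cA^{\ot s}$ and $M=W\cap N$. Both are stable under $U_\cA$, because
the $z_k$ are units of $\cA$.

\begin{lemma}\label{L:pair}
For each $\la\subset(s^r)$ there is a linear form $\phi_\la$ on $V^{\ot s}$
such that $\phi_\la(N)\subset\cA$, $\phi_\la(f_jV^{\ot s})=0$ for $j\in C$, and
$\phi_\la(u_\la)$ is a power of $q_0$.
\end{lemma}

\begin{proof}
For $0\le c\le r$ consider $g_c=X_{c+1}\cdots X_ru_0\in V$. In this monomial
each $e_i$ is applied to a vector killed by $f_i$, so it acts as $\tilde e_i$.
Since $g_c$ is also integral and bar invariant, it belongs to the global base
of $V$. By Proposition \ref{P:lattice} for $s=1$, its class has
$\varepsilon_j=0$ for all $j\in C$.

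Let $\phi_c$ be the coefficient of $g_c$ with respect to the global base. The
space $f_jV$ is spanned by the base elements with $\varepsilon_j\ge1$
\cite[\S2.4]{K2}. So $\phi_c$ vanishes on it for $j\in C$.

Let $c_1,\dots,c_s\ge0$ be the column lengths of $\la$, and put
$\phi_\la=\phi_{c_1}\ot\cdots\ot\phi_{c_s}$. The first two properties are
clear. By \eqref{E:X}, $u_\la$ is a sum of tensors
\[
\bigotimes_{k=1}^s X_1^{(a_{k1})}\cdots X_r^{(a_{kr})}u_0,\qquad
\sum_ka_{kj}=m_j,
\]
each with a power of $q_0$ as coefficient. The weight of the $k$-th factor
determines the $a_{kj}$. Hence exactly one term has factors of weights
$\varpi_{c_1},\dots,\varpi_{c_s}$, namely $g_{c_1}\ot\cdots\ot g_{c_s}$.
\end{proof}

List the $U_C$-highest weights of $V^{\ot s}$ as $\la^1,\la^2,\dots$, with
higher weights in the dominance order coming first. Let $N_a$, $M_a$ and $W_a$
be the intersections of $N$, $M$ and $W$ with the sum of the first $a$ isotypic
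components.

\begin{theorem}\label{T:form}
If $\la=\la^a\subset(s^r)$, then $M_a/M_{a-1}\simeq V(\la)_\cA$, with highest
weight vector the image of $u_\la$. Otherwise $M_a=M_{a-1}$. Moreover
$M=U_\cA u$, and $M$ is a direct summand of the $\cA$-module $N$.
\end{theorem}

\begin{proof}
The module $V$ is a based $U_C$-module in the sense of \cite[27.1]{L}. Over
$U_C$ the parameters $z_k$ can be removed by multiplying weight spaces by
powers of $q_0$. Tensor products of based modules are based
\cite[27.3]{L}. By \cite[27.1--27.2]{L} it follows that
\[
N_a/N_{a-1}\simeq V(\la)_\cA\ot_\cA Z_a ,
\]
where $Z_a$, the space of weight $\la=\la^a$ in this quotient, is free over
$\cA$.

Let $\la\subset(s^r)$. The vector $u_\la$ has weight $\la$, so it lies in
$N_a$. Let $\zeta\in Z_a$ be its image. Vectors of weight $\la$ in $N_{a-1}$
lie in $\sum_{j\in C}f_jV^{\ot s}$. So $\phi_\la$ descends to a map
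$Z_a\to\cA$ taking $\zeta$ to a unit, and $\cA\zeta$ is a direct summand of
$Z_a$. Since $V(\la)$ occurs once in $W$,
\[
M_a/M_{a-1}\subset(V(\la)\ot\zeta)\cap(V(\la)_\cA\ot Z_a)=V(\la)_\cA\ot\zeta .
\]
The opposite inclusion holds because $u_\la\in M$. If
$\la\not\subset(s^r)$, then $W_a=W_{a-1}$.

Thus $M$ is generated by the vectors $u_\la\in U_\cA u$. Finally, $N/M$ has a
filtration with projective quotients, so it is projective over $\cA$.
\end{proof}

\subsection{The limit $q=1$}

Let $\Q^{2n+1}$ have the basis $v_{-n},\dots,v_0,\dots,v_n$, where
$\wt v_{\pm k}=\pm\eps_k$ and $\wt v_0=0$. Let $\mathfrak g$ act by
\begin{align*}
e_0&=E_{0,1}+2E_{-1,0},& f_0&=E_{0,-1}+2E_{1,0},\\
e_i&=E_{i,i+1}+E_{-i-1,-i},& f_i&=E_{i+1,i}+E_{-i,-i-1}\qquad(0<i<n),\\
e_n&=(-1)^{r-1}E_{n,-n},& f_n&=(-1)^{r-1}E_{-n,n}.
\end{align*}
This is an evaluation representation of the twisted loop algebra, with image
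$\mathfrak{sl}_{2n+1}$. Put $\Lambda=\bigwedge^r\Q^{2n+1}$. For an $r$-subset
$S$ of the indices, let $v_S$ be the wedge taken in increasing order. The sign
in $e_n$ and $f_n$ ensures that \emph{all the $e_i$ and $f_i$ have nonnegative
matrices in the basis $v_S$}.

Let $p_S\in\Lambda^*$ be the dual basis, and $R=\bigoplus_sR_s$ the coordinate
ring of the Grassmannian. We let $e_i$ and $f_i$ act on $R$ by the derivations
transposed to $f_i$ and $e_i$ respectively. Then $p_S$ has the weight of $v_S$.

\begin{proposition}\label{P:limit}
At $q_0=1$, and over $\Q$, the module $V_\cA$ specializes to $\Lambda$, and $M$
specializes to the dual of $R_s$.
\end{proposition}

\begin{proof}
By \eqref{E:dec}, $\dim V=\binom{2n+1}r$. For the subalgebra of type $B_n$,
$\Lambda$ is the irreducible module with extremal weight $\varpi_r$. So the
specialization of $V_\cA$ is isomorphic to $\Lambda$ over this subalgebra, with
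$u_0\mapsto v_{\{1,\dots,r\}}$. Property \eqref{E:ext} holds in both modules,
so the isomorphism matches all the $S_wu_0$.

Now $e_n$ commutes with $f_0,\dots,f_{n-1}$. It is therefore determined by its
value on the $B_n$-highest vector, where it acts as $S_n$. So the isomorphism
intertwines $e_n$, and in the same way $f_n$.

By Theorem \ref{T:form}, the specialization of $M$ embeds in $\Lambda^{\ot s}$
and is generated by $v_{\{1,\dots,r\}}^{\ot s}$. This submodule is dual to
$R_s$.
\end{proof}

It follows that $W^{r,s}$, like the $q$-wedge module, is defined by conditions
on neighbouring tensor factors.

\begin{corollary}
For $s\ge2$,
$W^{r,s}=\bigcap_{k=1}^{s-1}V^{\ot(k-1)}\ot W^{r,2}\ot V^{\ot(s-k-1)}$.
\end{corollary}

\begin{proof}
The right side is a submodule containing $u$. Its dimension is at most that of
the corresponding intersection at $q_0=1$. The latter is $\dim R_s=\dim W$,
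because the Pl\"ucker ideal is generated by quadrics.
\end{proof}

\section{Crystal structures}

We first lift $B$ to a bar invariant basis. We then use the specialization of
this basis at $q=1$ to prove that $B$ is stable under $\tilde e_0$ and
$\tilde f_0$.

\subsection{A bar invariant basis}

\begin{proposition}\label{P:global}
The module $W$ has a bar involution fixing $u$. There is a unique bar invariant
$\cA$-basis $\{G(b)\}_{b\in B}$ of $M$ such that $G(b)\in L$ and
$G(b)\equiv b$ modulo $q_0L$.
\end{proposition}

\begin{proof}
Since $\overline{z_k}=z_{s+1-k}$, the map
\[
w_1\ot\cdots\ot w_s\longmapsto
q^{\binom s2r-\sum_{k<l}(\wt w_k|\wt w_l)}\,
\overline{w_s}\ot\cdots\ot\overline{w_1}
\]
is an antilinear map of $V_{z_1}\ot\cdots\ot V_{z_s}$ to itself that commutes
with the $e_i$ and $f_i$. It fixes $u$, so it induces a bar involution of $W$.

The rest is the usual triangularity argument, as in \cite[27.3]{L}. Suppose
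that the basis has been constructed for $M_{a-1}$, and let
$\la=\la^a\subset(s^r)$. For $b\in B(\la)$, let $\theta_b$ be the corresponding
element of the global base of $U_C^-$. By Theorem \ref{T:form}, the bar
invariant vectors $\theta_bu_\la$ give a basis of $M_a/M_{a-1}$. Write
\[
\theta_bu_\la=\theta_bv_\la+\sum_{b'}c_{b'}G(b'),
\]
where the sum runs over the basis of $M_{a-1}$.

The vector $\theta_bv_\la$ is orthogonal to $W_{a-1}$. The Gram matrix of the
$G(b')$ has entries in $\Z[[q_0]]$ and is the identity modulo $q_0$. Hence
$c_{b'}\in\Z((q_0))$. Choose a bar invariant $d_{b'}\in\cA$ with
$c_{b'}-d_{b'}\in q_0A$. Then
\[
G(b)=\theta_bu_\la-\sum_{b'}d_{b'}G(b')
\]
has the required properties, by Proposition \ref{P:lattice}. Uniqueness holds
because $q_0\Z[q_0]$ contains no nonzero bar invariant element.
\end{proof}

For $b\in B$, let $p_b\in R_s$ be the specialization of the element dual to
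$G(b)$, and put $p_{-b}=-p_b$. For a nonzero $p\in R$ put
$e_i^{\max}p=e_i^{(k)}p$, with $k$ maximal such that this is nonzero. Since $R$
is a domain, $e_i^{\max}$ is multiplicative.

For a single node $i$, the signs in $\widetilde B$ can be chosen string by
string. So the rank one theory of global bases (\cite[\S5]{K1},
\cite[\S2.4]{K2}) applies. It shows that, for every $i$ including $0$,
\begin{equation}\label{E:perfect}
e_i^{\max}p_b=p_{\tilde e_i^{\max}b}\quad(b\in\widetilde B),\qquad
\ker(e_i^k|_{R_s})\ \text{is spanned by some of the }p_b .
\end{equation}

\subsection{Positive elements}

When $r=n$ we need some special polynomials. Consider a pair $(T,i)$, where
$1\le i\le n$ and $T$ consists of exactly one of $\pm k$ for each $k\ne i$,
$1\le k\le n$. Put
\[
P_\pm=p_{T\cup\{\pm i\}},\qquad P_0=p_{T\cup\{0\}},\qquad
\Theta=P_+P_--P_0^2 .
\]
The elements $P_+,P_0,P_-$ are algebraically independent. Each weight space of
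the degree $s$ part of $\Q[P_+,P_0,P_-]$ is a full weight space of $R_s$.

Let $\cP$ be the set of nonzero weight vectors in $R_s$ of the following two
kinds:
\begin{itemize}
\item[(a)] combinations of monomials in the $p_S$ with nonnegative
coefficients;
\item[(b)] for $r=n$, positive multiples of monomials in $P_+,P_0,P_-,\Theta$
for one pair $(T,i)$.
\end{itemize}
An element of $\cP$ whose weight is a vertex of the weight polytope is a
positive multiple of the unique monomial $p_S^s$ of that weight.

\begin{lemma}\label{L:pos}
\begin{itemize}
\item[(1)] The set $\cP$ is stable under every $e_j^{\max}$.
\item[(2)] If $r=n$ and $p_b\in\Q[P_+,P_0,P_-]$ for some pair $(T,i)$, then
$p_b\in\pm\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is clear for kind (a). For kind (b), the matrices of \S2.3 give three
cases.

If $(j,i)=(0,1)$, then $e_0$ acts as
$D=2P_0\,\partial/\partial P_++P_-\,\partial/\partial P_0$, which kills
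$\Theta$.

If $(j,i)=(n,n)$, then $e_n$ acts as $D'=P_+\,\partial/\partial P_-$, and
$e_n^{\max}\Theta=P_+^2$.

In all other cases $e_j^{\max}$ takes $(P_+,P_0,P_-)$ to the triple
$(P'_+,P'_0,P'_-)$ of a pair $(T',i')$. The three exponents are equal, or are
$(0,1,2)$ or $(2,1,0)$. So on each weight space $e_j^{\max}$ is the
substitution $P\mapsto P'$, and it takes $\Theta$ to $\Theta'$.

Now (1) follows by multiplicativity.

(2) The substitutions of the third case and their inverses connect all pairs.
They permute the positions $1,\dots,n$, and they change the sign at position
$1$ when $i\neq1$. By \eqref{E:perfect} they match the elements $\pm p_b$. We
thus obtain one basis, up to sign, of the degree $s$ part of $\Q[P_+,P_0,P_-]$.
Taking $i=1$ and $i=n$, we see that the kernel of each power of $D$, and of
each power of $D'$, is spanned by a subset of this basis.

A weight space has the form
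\[
P_\pm^a\cdot\operatorname{span}\{(P_+P_-)^lP_0^{m-2l}\mid0\le l\le m/2\},
\qquad a+m=s .
\]
Fix $k$ with $0\le k\le m/2$. The span of the terms with $l\le k$ is the kernel
of a power of $D'$ on this space. The multiples of $\Theta^k$ form the kernel
of a power of $D$, by the decomposition of ternary forms into harmonics. These
two subspaces meet in the line through $P_\pm^aP_0^{m-2k}\Theta^k$. So this
line contains a basis element, and by counting these are all of them.
\end{proof}

\subsection{Crystal bases}

For a reduced expression $w=s_{i_l}\cdots s_{i_1}$ in the affine Weyl group,
define an operator on $\widetilde B$ by
\[
\tilde e_w=\tilde e_{i_l}^{\max}\cdots\tilde e_{i_1}^{\max}.
\]
It depends only on $w$. Indeed, for two nodes forming a diagram of finite type,
$\widetilde B$ is a union of highest weight crystals, and both sides of the
braid relation give the highest element of the component \cite{Li}.

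Let $I(w)$ be the set of positive roots made negative by $w$. If
$I(w)\subset I(w')$, then $\tilde e_{w'}=\tilde e_{w'w^{-1}}\tilde e_w$. As $k$
grows, the sets $I(\tau_{k\nu})$ increase to the set $I_\nu$ of all positive
real roots $\beta$ with $(\beta|\nu)>0$.

\begin{lemma}\label{L:flow}
Let $b\in\widetilde B$ and $\nu\in\Z^n$. For large $k$, the weight of
$\tilde e_{\tau_{k\nu}}b$ minimizes $(\,\cdot\,|\nu)$ among the weights of $W$.
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Choose reduced words $w_l=s_{i_l}\cdots s_{i_1}$,
$l\ge0$, passing through all the $\tau_{k\nu}$. The roots
$\beta_l=w_{l-1}^{-1}\alpha_{i_l}$ enumerate $I_\nu$. Put
$b_l=\tilde e_{w_l}b$ and $\mu^l=w_l^{-1}\wt b_l$. Then, modulo $\delta$,
\[
\mu^l=\mu^{l-1}-\varphi_{i_l}(b_{l-1})\,\beta_l .
\]
So $(\mu^l|\nu)$ is nonincreasing. There are finitely many weights, hence
$\varphi_{i_l}(b_{l-1})=0$ for large $l$.

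Let $n_i=\exp(e_i)\exp(-f_i)\exp(e_i)$. For large $l$, \eqref{E:perfect} shows
that $p_{b_{l-1}}$ is a lowest weight vector for the node $i_l$, and that
$p_{b_l}=\pm n_{i_l}p_{b_{l-1}}$. The vector
$p=(n_{i_l}\cdots n_{i_1})^{-1}p_{b_l}$ is then independent of $l$ up to sign.
It is killed by $\mathfrak g_{-\beta}$ for all but finitely many
$\beta\in I_\nu$.

Under evaluation, $\mathfrak g_{-\beta}$ and $\mathfrak g_{-\beta-2\delta}$
have the same image. Hence $p$ is killed by every element of
$\mathfrak{sl}_{2n+1}$ whose weight pairs negatively with $\nu$. These elements
span the nilradical of a parabolic subalgebra. Since $R_s$ is irreducible, the
weight $\mu^l$ of $p$ minimizes $(\,\cdot\,|\nu)$. When $w_l$ is a translation,
$\mu^l=\wt b_l$.
\end{proof}

\begin{proposition}\label{P:sign}
The set $B\sqcup\{0\}$ is stable under all $\tilde e_i$ and $\tilde f_i$.
\end{proposition}

\begin{proof}
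Let $\mathcal C$ be a chamber of the finite root system, and take an integral
point $\rho$ in its interior. The set $I_{\mathcal C}=I_\rho$ depends only on
$\mathcal C$. By Lemma \ref{L:flow}, for large $k$ the weight of
$\tilde e_{\tau_{k\rho}}b$ is a vertex. So there are a sign $\eta$ and an
element $w$ with
\begin{equation}\label{E:sign}
I(w)\subset I_{\mathcal C},\qquad \eta\,p_{\tilde e_wb}\in\cP .
\end{equation}
By Lemma \ref{L:pos}(1), any $w$ in \eqref{E:sign} may be replaced by
$\tau_{k\rho}$ with $k$ large. At a vertex $\cP$ and $-\cP$ are disjoint. So
$\eta=\eta_{\mathcal C}(b)$ is well defined.

We claim that it does not depend on $\mathcal C$. Let $\mathcal C$ and
$\mathcal C'$ be adjacent, and let $\nu$ be an integral point in the relative
interior of their common wall. Then
$I_\nu\subset I_{\mathcal C}\cap I_{\mathcal C'}$. Take $w=\tau_{k\nu}$ with
$k$ large. It suffices to show that $p_{\tilde e_wb}\in\pm\cP$.

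By Lemma \ref{L:flow}, $p_{\tilde e_wb}$ is a polynomial in those $p_S$ whose
weight minimizes $(\,\cdot\,|\nu)$. Such an $S$ selects the $r$ smallest of the
numbers $0,\pm\nu_1,\dots,\pm\nu_n$. If $r=n$ and the wall is $\nu_i=0$, these
$p_S$ form a triple $P_+,P_0,P_-$, and Lemma \ref{L:pos}(2) applies. Otherwise
there are at most two of them, with different weights, so $p_{\tilde e_wb}$ is
a multiple of a monomial. This proves the claim. Write $\eta(b)$ for the common
value.

Given $i$, choose $\mathcal C$ with $\alpha_i\in I_{\mathcal C}$, and choose
$w$ in \eqref{E:sign} with $\alpha_i\in I(w)$. Then
$\tilde e_w=\tilde e_{ws_i}\tilde e_i^{\max}$ and
$I(ws_i)\subset I_{s_i\mathcal C}$. Hence
$\eta(\tilde e_i^{\max}b)=\eta(b)$, and $\eta$ is constant on $i$-strings.

We have $\eta(u)=1$ and $\eta(-b)=-\eta(b)$. Each $u_\la$ is obtained from $u$
by Kashiwara operators, hence so is each element of $B$. Therefore
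$B=\eta^{-1}(1)$, and the proposition follows.
\end{proof}

We can now state the main result.

\begin{theorem}\label{T:main}
For $n\ge1$, $1\le r\le n$ and $s\ge1$, the KR module $W^{r,s}$ of type $\Ae$
is good. More precisely:
\begin{itemize}
\item[(1)] $(L,B)$ is a crystal base, and $B$ is a simple crystal.
\item[(2)] $\{G(b)\}_{b\in B}$ is a global base. It is a
$\Z[q^{\pm1/2}]$-basis of $U_\cA u=W^{r,s}\cap V_\cA^{\ot s}$, which is a
direct summand of $V_\cA^{\ot s}$ as an $\cA$-module.
\item[(3)] The vectors $\pm G(b)$ are exactly the bar invariant
$y\in U_\cA u$ with $\|y\|^2\in1+q_0A$.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions \ref{P:lattice} and \ref{P:sign}, $(L,B)$ is a crystal base.
Simplicity means that the weight $s\varpi_r$ has multiplicity one, which is
clear, and that every extremal element has its weight in the orbit of
$s\varpi_r$. On an extremal element, $\tilde e_i^{\max}$ acts as the identity
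or as $S_i$. So Lemma \ref{L:flow}, with $\nu$ regular, shows that its weight
is conjugate to a vertex. This proves (1).

Assertion (2) is Proposition \ref{P:global} together with Theorem
\ref{T:form}. For (3), the coefficients of such a $y$ are bar invariant and lie
in $\Z[q_0]$. So they are integers, and their squares add up to $1$. The
converse is clear.
\end{proof}

\begin{corollary}
For every proper subset $J$ of the nodes, $W^{r,s}$ is a based $U_J$-module.
Hence $U_\cA u$ has a Weyl filtration for each of the subalgebras of type
$B_j\times C_{n-j}$, and the same is true after any specialization of $q_0$ in
any field. The terms of all these filtrations are spanned by subsets of the one
basis $\{G(b)\}$.
\end{corollary}

\begin{proof}
This follows from Theorem \ref{T:main} and \cite[27.1]{L}.
\end{proof}

\noindent\emph{Example.} Let $n=r=1$ and $s=2$. The global base and the
specialization of its dual are
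\[
\begin{array}{c|cccccc}
G(b)&u&e_0u&e_0^{(2)}u&f_1u&e_0^{(3)}u&e_0^{(4)}u\\ \hline
p_b&P_+^2&P_+P_0&P_0^2&P_+P_--P_0^2&P_0P_-&P_-^2
\end{array}
\]
Here $e_1e_0^{(2)}u=(q+q^{-1})u$, although $\tilde e_1$ kills the class of
$e_0^{(2)}u$. The fourth column shows why elements of kind (b) have to be
admitted to $\cP$.

\end{document}
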